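# A direct proof of the classification of homogeneous functors in unitary calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-homogeneous functor in unitary calculus has the form $V\mapsto\Omega^\infty[(S^{nV}\wedge\Theta)_{hU(n)}]$, where $\Theta$ is the spectrum formed by its $n$-th derivative. We prove this by computing one homotopy fibre. The fibre is a space of sections over a Grassmannian, and Poincaré duality turns it into homotopy orbits. The proof uses no localisation, no delooping theorem and no unstable connectivity estimate. We also prove the converse, and so obtain the full equivalence of homotopy theories.

## 1. Introduction

### The theorem

Let $\mathcal J$ be the topological category of finite-dimensional complex inner product spaces and linear isometric embeddings. For a continuous functor $F$ from $\mathcal J$ to based spaces, put
$$\tau_jF(V)=\operatorname*{holim}_{0\ne U\subseteq\mathbb C^{j+1}}F(V\oplus U),\qquad T_jF=\operatorname{tel}(F\to\tau_jF\to\tau_j^2F\to\cdots).$$
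Here tel is the mapping telescope. As usual, the homotopy limit respects the topology of the poset: it totalises the spaces of continuous sections over chains $U_0\subseteq\dots\subseteq U_k$ with values in $F(V\oplus U_k)$.

An *equivalence* is a levelwise weak equivalence. The functor $F$ is *$j$-polynomial* if $F\to\tau_jF$ is an equivalence. It is *$n$-homogeneous* if it is $n$-polynomial and $T_{n-1}F\simeq *$.

Fix $n\ge1$, and write $G=U(n)$ and $nV=\mathbb C^n\otimes V$. For a spectrum $\Psi$ with $G$-action, put
$$H\Psi(V)=\Omega^\infty\big[(S^{nV}\wedge\Psi)_{hG}\big].$$
Let $\Theta_F$ be the spectrum with $G$-action formed by the $n$-th derivative $F^{(n)}$. The definitions are recalled in §2 and §5.

**Theorem.**

**(A)** *Every $n$-homogeneous functor $F$ is naturally equivalent to $H\Theta_F$.*

**(B)** *For every spectrum $\Psi$ with $G$-action, $H\Psi$ is $n$-homogeneous, and $\Theta_{H\Psi}\simeq\Psi$ naturally and equivariantly.*

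*Thus $H$ and $\Theta$ are inverse equivalences between the homotopy theories of spectra with $U(n)$-action and of $n$-homogeneous functors.*

Part (A) is the main classification theorem of Taggart [T, Theorem A]. No connectivity or boundedness hypothesis is made. In §8 we deduce that the Quillen adjunctions in the zig-zag of [T] are Quillen equivalences. The convergence results of [T] are a separate matter and are not treated here.

### Previous proofs

The real case is due to Weiss [W1, Theorem 7.3], [W2]. Barnes and Oman [BO] refined it to Quillen equivalences. Taggart [T] treated the complex case with a streamlined argument, and Carr and Taggart [CT] treated the quaternionic case.

The argument of [T] compares $F$ and $H\Theta_F$ with a third functor, $V\mapsto F^{(n)}(V)_{hG}$, after applying $T_n$. It needs four inputs:

1. $T_n$ is a localisation onto $n$-polynomial functors, which rests on the connectivity estimates of [W2].
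2. The map $[\Omega^\infty(S^{nV}\wedge\Psi)]_{hG}\to H\Psi(V)$ is a $T_n$-equivalence [W1, Example 6.4].
3. The successive derivatives of $H\Psi$ are computed [W1, Example 5.7].
4. A Whitehead theorem holds for homogeneous functors. In [T] it comes from a left and a right Bousfield localisation.

More recently, Barnes, Kędziorek and Taggart [BKT] gave a new, Morita-theoretic proof for *spectrum-valued* functors. They use inputs 1 and 3, and point out that Weiss's proof of the delooping needed to pass to spaces itself uses the space-valued classification. Anel, Biedermann, Finster and Joyal [ABFJ] obtain the stability of the layers of the orthogonal tower from their theory of completion towers of $\infty$-topoi, together with Weiss's connectivity estimates.

### What is new

The statement is known; the proof is new. **It uses none of inputs 1–4.** The proof of (A) does not even use that $H\Psi$ is polynomial. Here is its outline. Put
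$$P_j^WF(V)=\operatorname*{holim}_{U\subseteq W,\ \operatorname{codim}U\le j}F(V\oplus U).$$

* If $F$ is $n$-polynomial, then $F\simeq P_n^WF$ (§3).
* The fibre of $P_n^WF\to P_{n-1}^WF$ is a space of sections over $\operatorname{Gr}_n(W)$ with values in $F^{(n)}$ (§4).
* Poincaré duality turns sections into homology. As $\operatorname{Gr}_n(W)$ tends to $BG$, the fibre tends to $H\Theta_F$ (§5).
* If $F$ is homogeneous, the base tends to a point (§6).

Lemma 1 extends Weiss's eigenspace argument [W1, Proposition 4.2], and Lemma 2 is due to him [W1, §5]. Both are proved here. The coordinates of §4 are a form of the Cayley transform, as in Miller's splitting of Stiefel manifolds [M].

No result of functor calculus is quoted in the proof of the Theorem. Beyond elementary homotopy theory we use only the following standard form of Poincaré duality. See [K, Theorems D and 10.1] or [R, Theorem 5.2.4], and [NS, Theorem I.4.1] for coherent naturality.

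> **(N)** Let $G$ be a compact Lie group with adjoint representation $\mathfrak g$. For spectra $Y$ with $G$-action there is a natural norm map $Y_{hG}\to(\Omega^{\mathfrak g}Y)^{hG}$. It is an equivalence for induced, equivalently coinduced, spectra. By induction on cells, it is therefore an equivalence for $Y=\operatorname{Map}_*(A,Y')$ whenever $A$ is a finite based $G$-complex that is free away from the base point.

## 2. Conventions

Spaces are compactly generated weak Hausdorff. Spectra are orthogonal spectra, with $\pi_*$-isomorphisms as equivalences and with fibrations understood levelwise. We take $\Omega^\infty Y$ to be the zeroth space of the $\Omega$-spectrum $\operatorname{tel}_k\Omega^kY(\mathbb R^k\oplus-)$. An equivariant map is an equivalence if its underlying map is.

The symbol $\simeq$ allows natural zig-zags. For continuous functors on $\mathcal J$, this is the same as equivalence in the functor $\infty$-category [L, Proposition 4.2.4.4]. **In §§2–4, $F$ may take values in based spaces or in spectra.**

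### Mapping out of finite functors

For a space-valued functor $A$, write $\operatorname{Nat}(A,F)$ for the space or spectrum of natural based maps, adding a disjoint base point if $A$ is unbased. A map is an *$F$-equivalence* if $\operatorname{Nat}(-,F)$ sends it to an equivalence.

Call a pair $(A,A')$ *finite* if $A$ is obtained from $A'$ by attaching finitely many cells $\mathcal J(U,-)\times(D^d,S^{d-1})$. By Yoneda, $\operatorname{Nat}(A,F)\to\operatorname{Nat}(A',F)$ is then a finite composite of pullbacks of maps $F(U)^{D^d}\to F(U)^{S^{d-1}}$. So it is a fibration, and its fibre $\operatorname{Nat}(A/A',F)$ is a finite homotopy limit of values of $F$. Hence:

> **(F)** $\operatorname{Nat}(A/A',-)$ preserves equivalences and commutes, up to natural equivalence, with homotopy fibres, telescopes and $\Omega^\infty$. On spectrum-valued functors it also commutes with homotopy orbits and with smashing with a fixed spectrum.

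Induction on free cells likewise gives:

> **(S)** If a compact Lie group $\Gamma$ acts freely and smoothly on a closed manifold $P$, then $\operatorname{Map}^\Gamma(P,-)$ preserves underlying fibrations and equivalences.

Note that $\operatorname{Nat}(P_+\wedge_\Gamma A,F)=\operatorname{Map}^\Gamma(P,\operatorname{Nat}(A,F))$.

### Derivatives

Let $\gamma_K(V,X)$ be the vector bundle over $\mathcal J(V,X)$ with fibre $\operatorname{Hom}(K,X\ominus fV)$ over $f$, where $\ominus$ denotes orthogonal complement. Its Thom spaces $\mathcal J_K(V,X)$ form a category, with $(f',x')(f,x)=(f'f,x'+f'x)$. Composition gives a map
$$\lambda:\mathcal J_K(V\oplus W,X)\wedge S^{\operatorname{Hom}(K,W)}\to\mathcal J_K(V,X),\qquad(f,x,y)\mapsto(f|_V,x+fy).\tag{1}$$
Its source is the Thom space of the pullback of $\gamma_K(V,X)$ to $\mathcal J(V\oplus W,X)$, and $\lambda$ is just the projection.

Write $\gamma_j$ and $\mathcal J_j$ when $K=(\mathbb C^j)^*$. The $j$-th *derivative* of $F$ is the functor on $\mathcal J_j$ given by
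$$F^{(j)}(V)=\operatorname{Nat}(\mathcal J_j(V,-),F).$$

Put $L=(\mathbb C^n)^*$, so that $nV=\operatorname{Hom}(L,V)$. Identify $G$ with the unitary group of $L$, and $\mathfrak g$ with the skew-Hermitian endomorphisms of $L$.

A *module* is a continuous based functor $E$ on $\mathcal J_n$, with $G$-actions on its values, such that the maps $\mathcal J_n(V,X)\wedge E(V)\to E(X)$ are equivariant. These restrict to structure maps
$$\sigma:S^{nW}\wedge E(V)\to E(V\oplus W).$$
We call $E$ an *$\Omega$-module* if the adjoints of all the maps $\sigma$ are equivalences.

The derivative $F^{(n)}$ is a module, with adjoint structure maps $\operatorname{Nat}(\lambda,F)$. Since $S^{nV}=\mathcal J_n(0,V)$, we also have the spectrum-valued modules
$$\mathbb S_n(V)=\Sigma^\infty S^{nV},\qquad(\mathbb S_n\wedge\Psi)(V)=S^{nV}\wedge\Psi.$$

## 3. Subspaces of bounded codimension

Let $w=\dim W$. Consider linear maps $g:V\oplus W\to X$ of operator norm at most $1$ that are isometric on $V$. The operator $1-g^*g$ is positive semidefinite, and we call its rank the *defect* of $g$. Its kernel is the largest subspace on which $g$ is isometric. The images under $g$ of this kernel and of its orthogonal complement are orthogonal.

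For $0\le j\le w$, let $B_j^W(V)$ be the functor sending $X$ to the compact space of such $g$ of defect at most $j$. Restriction cannot increase the defect, so $B_j^W(V)$ is contravariant in both $V$ and $W$. The pair $(B_w^W(V),B_{w-1}^W(V))$ is the disc and sphere bundle of $\gamma_W(V,-)$ for the operator norm. We identify disc bundles for different norms by radial rescaling.

**Lemma 1.** *We have $\operatorname{Nat}(B_j^W(V),F)\cong P_j^WF(V)$, and the canonical map from $F(V)$ is induced by $g\mapsto g|_V$. The pairs $(B_j^W(V),\emptyset)$ and $(B_j^W(V),B_{j-1}^W(V))$ are finite. Their cells $\mathcal J(V\oplus U,-)\times D^d$ satisfy $\dim U\ge w-j$ and $d\le2jw$.*

*Proof.* By the singular value decomposition, each $g$ has a unique expression
$$g=\sum_{i=0}^kt_i\,f\circ\operatorname{pr}_{V\oplus U_i},$$
where $U_0\subsetneq\dots\subsetneq U_k\subseteq W$, all $t_i>0$, $\sum t_i=1$, and $f\in\mathcal J(V\oplus U_k,X)$. Its defect is $\operatorname{codim}U_0$. So this formula is a continuous bijection to $B_j^W(V)(X)$ from the bar construction
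$$\operatorname*{hocolim}_{\operatorname{codim}U\le j}\mathcal J(V\oplus U,X).$$
It is a homeomorphism by compactness. Applying $\operatorname{Nat}(-,F)$ and Yoneda gives the first claim.

For the cells, filter the bar construction by $k$ and choose finite cell structures on the manifolds of strict chains. A chain in codimension at most $j$ is determined by $j$ lines in $W$, so these manifolds have dimension at most $2j(w-1)$. Also $k\le j$. ∎

Write $D_j(V)$ and $S_j(V)$ for the disc and sphere bundles of $\gamma_j(V,-)$. The disc bundle deformation retracts naturally onto $\mathcal J(V,-)$. So Lemma 1 gives a homotopy fibre sequence
$$F^{(j)}\to F\to\tau_{j-1}F.\tag{2}$$
It also shows that $F$ is $(j-1)$-polynomial exactly when all inclusions $S_j(V)\subset D_j(V)$ are $F$-equivalences.

**Lemma 2.** *If $F$ is $n$-polynomial, then it is $j$-polynomial for all $j\ge n$, and $F^{(n)}$ is an $\Omega$-module.*

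*Proof.* Use Euclidean norms. The pullback of $\gamma_j(V,-)$ to $\mathcal J(V\oplus\mathbb C,-)$ is $\gamma_j(V\oplus\mathbb C,-)\oplus\mathbb C^j$. Map its disc bundle to $S_{j+1}(V)$ by
$$(f,x)\mapsto\big(f|_V,\ x,\ \sqrt{1-|x|^2}\,f(0,1)\big).$$
This exhibits $S_{j+1}(V)$ as the result of attaching to $S_j(V)$ the product of pairs
$$\big(D_j(V\oplus\mathbb C),S_j(V\oplus\mathbb C)\big)\times(D^{2j},S^{2j-1}).$$
If $F$ is $(j-1)$-polynomial, it follows that $S_j(V)\subset S_{j+1}(V)$ is an $F$-equivalence. This inclusion lies over $\mathcal J(V,-)$, so $F$ is $j$-polynomial. The first claim follows by induction.

Forgetting the last coordinate gives a map of pairs
$$(S_{n+1}(V),S_n(V))\to(D_n(V),S_n(V)).$$
Since $F$ is $n$-polynomial, this is an $F$-equivalence on both members, and hence on quotients. On quotients it is the map (1) with $K=L$ and $W=\mathbb C$. Iteration gives the case of general $W$. ∎

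We next describe the strata of $B^W_w(V)$. Fix a splitting $W=U\oplus K$ with $\dim K=j$. Let $\Gamma=\operatorname{Aut}(U)\times\operatorname{Aut}(K)$ be its stabiliser in the unitary group $\operatorname{Aut}(W)$. A map $g$ with $\ker(1-g^*g)=V\oplus U$ is precisely a point of the open disc bundle of $\gamma_K(V\oplus U,X)$. Therefore $B_j^W(V)$ is obtained from $B_{j-1}^W(V)$ by attaching the pair
$$\operatorname{Aut}(W)\times_\Gamma\big(D\gamma_K(V\oplus U,-),\ S\gamma_K(V\oplus U,-)\big).\tag{3}$$

**Lemma 3.** *If $F$ is $n$-polynomial and $w\ge n$, then $F\to P_n^WF$ is an equivalence.*

*Proof.* We have $F\simeq P_w^WF$, because $B_w^W(V)$ is a disc bundle over $\mathcal J(V,-)$. Let $n<j\le w$. By Lemma 2, $\operatorname{Nat}(-,F)$ sends the inclusion $S\gamma_K\subset D\gamma_K$ to an acyclic fibration. By (3) and (S), the map $P_j^WF(V)\to P_{j-1}^WF(V)$ is a pullback of an acyclic fibration. ∎

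Restriction of the maps $g$ makes $P^W_{n-1}F$ covariant in $W$. Define
$$QF=\operatorname*{tel}_{k\ge n}P_{n-1}^{\mathbb C^k}F.$$
The operator $Q$ has all the properties listed in (F), and there is a natural map $F\to QF$.

## 4. The fibre of $F\to QF$

Let $I_W\subset nW$ be the open set of injective maps $L\to W$. A superscript $+$ denotes one-point compactification. For a module $E$, put
$$\Phi^WE(V)=\operatorname{Map}_*^G\big(S^{\mathfrak g}\wedge I_W^+,\ E(V\oplus W)\big).$$
The open inclusion $I_W\times nW'\subset I_{W\oplus W'}$ gives a collapse map $I_{W\oplus W'}^+\to I_W^+\wedge S^{nW'}$. Together with $\sigma$, it defines a transition map $\Phi^WE\to\Phi^{W\oplus W'}E$. Put
$$\Phi E=\operatorname*{tel}_{k\ge n}\Phi^{\mathbb C^k}E.$$

By polar decomposition, $I_W^+\cong\mathcal J(L,W)_+\wedge S^{\operatorname{Herm}(L)}$. Thus $I_W^+$ and $S^{\mathfrak g}\wedge I_W^+$ are finite $G$-complexes, free away from the base point. So $\Phi$ preserves equivalences and commutes with $\Omega^\infty$.

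**Proposition 4.** *For $n$-polynomial $F$ there is a natural equivalence*
$$\operatorname{hofib}(F\to QF)\simeq\Phi F^{(n)}.$$

*Proof.* Abbreviate $B_j=B_j^W(V)$. By Lemmas 1 and 3, the homotopy fibre of $F(V)\to P_{n-1}^WF(V)$ is naturally equivalent to $\operatorname{Nat}(B_n/B_{n-1},F)$. We construct an equivalence from this to $\Phi^WF^{(n)}(V)$ that is strictly natural in $V$, $W$ and $F$. Taking telescopes then proves the proposition.

*Step 1: extend the isometric part of $g$.* Let $Z(X)$ be the space of pairs $(f,g)$ such that $g\in B_n(X)$ has defect exactly $n$, $f\in\mathcal J(V\oplus W,X)$, and $f=g$ on $\ker(1-g^*g)$. Forgetting $f$ is a proper map, so it induces
$$p:Z^+\to B_n/B_{n-1}.$$
Use (3) with $j=n$. The part of $Z$ where $\ker(1-g^*g)=V\oplus U$ is the pullback to $\mathcal J(V\oplus W,-)$ of the open disc bundle of $\gamma_K(V\oplus U,-)$. So $p$ is obtained by applying $\operatorname{Aut}(W)_+\wedge_\Gamma(-)$ to
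$$\lambda:\mathcal J_K(V\oplus U\oplus K,-)\wedge S^{\operatorname{Hom}(K,K)}\to\mathcal J_K(V\oplus U,-).$$
Since $\dim K=n$, Lemma 2 says that $\lambda$ is an $F$-equivalence. By (S), so is $p$.

*Step 2: coordinates on $Z$.* Let $N(X)$ be the space of triples $(f,z,a)$ with
$$f\in\mathcal J(V\oplus W,X),\qquad z:L\to X\ominus fV,\qquad a\in\mathfrak g,$$
such that $f^*z$ is injective. Write $z=fy+x$, with $y=f^*z\in I_W$ and $x:L\to X\ominus f(V\oplus W)$. This gives a $G$-homeomorphism
$$N^+\cong S^{\mathfrak g}\wedge I_W^+\wedge\mathcal J_n(V\oplus W,-).\tag{4}$$
Hence $\operatorname{Nat}(N^+/G,F)=\Phi^WF^{(n)}(V)$. We claim that $N/G\cong Z$.

Given $(f,z,a)$, put
$$M=\tfrac12(1+z^*z)+a,\qquad h=M^{-1}z^*f,\qquad g=f-zh.\tag{5}$$
The operator $M$ is invertible because $M+M^*=1+z^*z$ is positive definite. The map $h:V\oplus W\to L$ is surjective and vanishes on $V$. Moreover
$$\begin{aligned}1-g^*g&=f^*zh+h^*z^*f-h^*z^*zh\\&=h^*(M+M^*-z^*z)h=h^*h.\end{aligned}\tag{6}$$
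So $(f,g)\in Z$.

Conversely, let $(f,g)\in Z$. The maps $h:V\oplus W\to L$ with $h^*h=1-g^*g$ are surjective, and they form a principal $G$-bundle over $Z$. Choose one. Since $f-g$ vanishes on $\ker h$, we have $f-g=zh$ for a unique $z$.

The first line of (6) now shows that $h^*z^*f$ vanishes on $\ker h$. As $h^*$ is injective, $z^*f=Mh$ for a unique $M$. Comparing the resulting expression $h^*(M+M^*-z^*z)h$ with $h^*h$ gives $M+M^*=1+z^*z$. So $M$ has the form (5) for a unique $a\in\mathfrak g$. Finally, $z^*f=Mh$ is surjective and vanishes on $V$, so $(f,z,a)\in N$.

These constructions are mutually inverse and equivariant. They are continuous, since $z$ and $M$ are recovered using the right inverse $h^*(hh^*)^{-1}$ of $h$. They are also natural in $X$. This proves the claim, and $p$ therefore induces an equivalence
$$\operatorname{Nat}(B_n/B_{n-1},F)\to\Phi^WF^{(n)}(V).$$

*Step 3: naturality.* Under (4), the maps that make $\Phi^WF^{(n)}(V)$ functorial in $V$ and $W$ restrict $f$ and keep $(z,a)$. They give the base point if $f^*z$ ceases to be injective. The formula
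$$g=(1-zM^{-1}z^*)f$$
commutes with restriction of $f$. By (6), the defect of the restricted $g$ drops below $n$ exactly when $f^*z$ ceases to be injective. So $p$ commutes strictly with restriction in $V$ and $W$. ∎

## 5. The fibre as homotopy orbits

**Lemma 5.** *We have $\Phi(\mathbb S_n\wedge\Psi)(V)\simeq(S^{nV}\wedge\Psi)_{hG}$, naturally in $V$ and $\Psi$.*

*Proof.* Put $Y=S^{nV}\wedge\Psi$ and $Y_W=\operatorname{Map}_*(I_W^+,S^{nW}\wedge Y)$. By freeness, and then by (N),
$$\Phi^W(\mathbb S_n\wedge\Psi)(V)\simeq(\Omega^{\mathfrak g}Y_W)^{hG}\simeq(Y_W)_{hG}.$$
The transition maps are induced by $G$-maps $Y_W\to Y_{W\oplus W'}$, so these equivalences respect them. Homotopy orbits commute with telescopes. It therefore suffices to identify $\operatorname{tel}_kY_{\mathbb C^k}$ with $Y$.

The collapse maps $S^{nW}\to I_W^+$ give $G$-maps
$$Y_W\to\Omega^{nW}(S^{nW}\wedge Y)\xleftarrow{\ \simeq\ }Y,$$
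compatible with the transitions. The cofibre of the first map is naturally
$$\operatorname{Map}_*\big((nW\setminus I_W)^+,\Sigma^\infty S^{nW}\big)\wedge Y.$$
The non-injective maps form an algebraic subset of $nW$ of real codimension $2(w-n+1)$. So the first factor is a finite spectrum with cells in dimensions at least $2(w-n+1)$. The telescope of these factors is contractible, and remains so after smashing with $Y$. ∎

We now recall the spectrum formed by a space-valued module $E$. Define a spectrum-valued module $\mathbf E$ and a spectrum with $G$-action by
$$\mathbf E(V)=\operatorname*{tel}_k\Omega^{n\mathbb C^k}\Sigma^\infty E(V\oplus\mathbb C^k),\qquad\Theta E=\mathbf E(0).$$
The transition maps are adjoint to $\sigma$. Thus $\mathbf E(V)$ is the spectrum with spaces $E(V\oplus\mathbb C^k)$ in degrees $2nk$, and
$$\pi_i\mathbf E(V)=\operatorname*{colim}_k\pi_{i+2nk}E(V\oplus\mathbb C^k).\tag{7}$$
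By definition, $\Theta_F=\Theta(F^{(n)})$.

**Lemma 6.** *For a space-valued $\Omega$-module $E$, there is a natural equivalence of modules $E\simeq\Omega^\infty(\mathbb S_n\wedge\Theta E)$. For every $\Psi$, there is a natural equivariant equivalence $\Theta\,\Omega^\infty(\mathbb S_n\wedge\Psi)\simeq\Psi$.*

*Proof.* The term $k=0$ of the telescope and the action of $\mathcal J_n(0,-)$ give module maps
$$E\to\Omega^\infty\mathbf E,\qquad\mathbb S_n\wedge\mathbf E(0)\to\mathbf E.$$
By (7), $\mathbf E$ is an $\Omega$-module. So the second map is an equivalence.

Again by (7), the first map is bijective on all homotopy groups at the base point. Its value at $V$ is equivalent to $\Omega^{2n}$ of its value at $V\oplus\mathbb C$, so it is a weak equivalence.

For the last claim, the counit $\Sigma^\infty\Omega^\infty\to\mathrm{id}$ gives
$$\Theta\,\Omega^\infty(\mathbb S_n\wedge\Psi)\to\operatorname*{tel}_k\Omega^{n\mathbb C^k}(S^{n\mathbb C^k}\wedge\Psi)\simeq\Psi.$$
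This is an equivalence by (7). ∎

## 6. Proof of (A)

Let $F$ be space-valued and $n$-polynomial. Proposition 4 and Lemmas 2, 6 and 5 give
$$\operatorname{hofib}(F\to QF)\simeq\Phi F^{(n)}\simeq\Omega^\infty\Phi(\mathbb S_n\wedge\Theta_F)\simeq H\Theta_F.\tag{8}$$
It remains to show that $QF\simeq *$ when $T_{n-1}F\simeq *$.

By Lemma 1, the spectrum $P_{n-1}^W\mathbb S_n(V)$ is built from finitely many spheres, each of dimension at least
$$2n(w-n+1)-2(n-1)w=2w-2n(n-1).$$
This tends to infinity with $w$, so $Q\mathbb S_n\simeq *$. By Lemma 6 and (F), every $n$-polynomial $F$ therefore satisfies
$$Q(F^{(n)})\simeq\Omega^\infty(Q\mathbb S_n\wedge\Theta_F)\simeq *.\tag{9}$$
By (2), this says that $QF\to Q\tau_{n-1}F$ has contractible homotopy fibre.

Each $\tau_{n-1}^kF$ is again $n$-polynomial, because homotopy limits commute. So every map in the sequence
$$QF\to Q\tau_{n-1}F\to Q\tau_{n-1}^2F\to\cdots$$
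has contractible homotopy fibre. Hence so does the map from $QF$ to the telescope, which is equivalent to $QT_{n-1}F$. If $T_{n-1}F\simeq *$, this target is contractible, and so $QF\simeq *$. Now (8) gives $F\simeq H\Theta_F$. ∎

## 7. Proof of (B)

We first treat the single spectrum-valued functor $\mathbb S_n$.

**Step 1: $\mathbb S_n$ is $n$-polynomial.** We use the Euler class argument familiar from the Borsuk–Ulam theorem. Let $C=\mathbb S_n^{(n+1)}(0)$, which is a finite spectrum by Lemma 1. Since $\mathbb S_n(V\oplus U)=S^{nV}\wedge\mathbb S_n(U)$, statements (2) and (F) give
$$\mathbb S_n^{(n+1)}(V)\simeq S^{nV}\wedge C,$$
naturally in $V\in\mathcal J$.

The left side is a functor on $\mathcal J_{n+1}$. Take $V=\mathbb C$, with $U(1)$ acting by scalars. The map induced by $0\to\mathbb C$ then factors $U(1)$-equivariantly as
$$C\to S^{\mathbb C^{n+1}}\wedge C\to\mathbb S_n^{(n+1)}(\mathbb C)\simeq S^{\mathbb C^n}\wedge C.$$
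Both the first map and the composite are zero sections.

The integral Borel cohomology of $C$ is $H^*(C)[c]$, where $c$ is the Euler class of $\mathbb C$. By the Thom isomorphism, restriction along $C\to S^{\mathbb C^j}\wedge C$ has image $c^jH^*(C)[c]$. So the factorisation gives
$$c^nH^*(C)[c]\subseteq c^{n+1}H^*(C)[c].$$
Hence $H^*(C)=0$, and the finite spectrum $C$ is contractible. By (2), $\mathbb S_n$ is $n$-polynomial.

**Step 2: $T_{n-1}\mathbb S_n\simeq *$.** Suppose a functor $E$ extends to $\mathcal J_n$. The action map
$$E(V)\to\operatorname{Nat}(\mathcal J_n(V,-),E)$$
is then a section of $E^{(n)}(V)\to E(V)$. By (2), $E\to\tau_{n-1}E$ is zero on homotopy groups. Moreover $\tau_{n-1}E$ again extends to $\mathcal J_n$, through $(f,x)\mapsto(f\oplus1_U,x)$. So all maps in the telescope defining $T_{n-1}\mathbb S_n$ are zero on homotopy groups.

**Step 3: the $n$-th derivative.** The finite spectrum
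$$R=\mathbb S_n^{(n)}(0)=\operatorname{Nat}(S^{n(-)},\Sigma^\infty S^{n(-)})$$
has commuting actions of $G$ through the source and the target. The action of $G$ on $S^{n(-)}$ defines a $(G\times G)$-map $\eta:\Sigma^\infty G_+\to R$. We claim that $\eta$ is an equivalence. In this step, orbits are taken for the source action.

By Step 1 and Lemma 2, $\mathbb S_n^{(n)}\simeq\mathbb S_n\wedge R$ as modules. Apply Proposition 4 and Lemma 5 at $V=0$, and recall that $Q\mathbb S_n\simeq *$. This shows that $R_{hG}$ is equivalent to the sphere spectrum $\mathbb S$.

Evaluation at the zero vector space is an invariant map $R\to\mathbb S$. The composite
$$\mathbb S\simeq(\Sigma^\infty G_+)_{hG}\xrightarrow{\eta_{hG}}R_{hG}\to\mathbb S$$
is the identity. So $\eta_{hG}$ has degree $\pm1$ and is an equivalence.

The cofibre of $\eta$ is thus a bounded-below spectrum with contractible homotopy orbits. Since $G$ is connected, passing to homotopy orbits preserves the lowest nonzero homotopy group. The cofibre is therefore contractible, which proves the claim.

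**Step 4: general $\Psi$.** Put $E=(\mathbb S_n\wedge\Psi)_{hG}$, so that $H\Psi=\Omega^\infty E$. By (F) and Steps 1 and 2, both $E$ and $H\Psi$ are $n$-homogeneous. By (F) and Step 3,
$$E^{(n)}(0)\simeq(R\wedge\Psi)_{hG}\simeq(G_+\wedge\Psi)_{hG}\simeq\Psi.$$
Here orbits are taken for the target action. The last equivalence is $[u,\psi]\mapsto u^{-1}\psi$, and it carries the remaining source action to the given action on $\Psi$.

Lemma 2 and (F) now give $(H\Psi)^{(n)}\simeq\Omega^\infty(\mathbb S_n\wedge\Psi)$ as modules. Lemma 6 gives $\Theta_{H\Psi}\simeq\Psi$. All these equivalences are natural in $\Psi$. ∎

## 8. The model-categorical formulation

The Theorem needs no model structures. For comparison with [T], we take as given the model categories and Quillen adjunctions defined there. Their fibrant objects, and the weak equivalences between fibrant objects, are as follows.

| Model category | Fibrant objects | Weak equivalences between them |
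|---|---|---|
| $n$-homogeneous structure | $n$-polynomial functors | equivalences on $n$-th derivatives |
| $U(n)\mathcal E_n$ | $\Omega$-modules | levelwise equivalences |
| orthogonal or unitary spectra with $G$-action | $\Omega$-spectra | levelwise equivalences |

The right Quillen functors into $U(n)\mathcal E_n$ are $F\mapsto F^{(n)}$ and $\Psi\mapsto(V\mapsto\Psi(nV))$. On orthogonal spectra, the second factors through restriction to unitary spectra.

**Corollary.** *For $n\ge1$, all these Quillen adjunctions are Quillen equivalences. For $n$-polynomial $F$, the spectrum $\Theta_F$ is equivalent to the spectrum $\Psi_F^n$ of [T].*

*Proof.* It suffices to check that the right adjoints induce equivalences on the homotopy categories of fibrant objects.

For an orthogonal $\Omega$-spectrum $\Psi$, the stable equivalence $S^{nV}\wedge\Psi\to\Psi(nV\oplus-)$ identifies the module $\Psi(n-)$ with $\Omega^\infty(\mathbb S_n\wedge\Psi)$. By Lemma 6, this right adjoint induces an equivalence with inverse $\Theta$. The spectrum $\Psi_F^n$ is the value of the derived left adjoint on $F^{(n)}$, so it is equivalent to $\Theta_F$.

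The proof of Lemma 6 applies unchanged with $L$ replaced by $\mathbb C$ with trivial $G$-action. This gives the equivalence between orthogonal and unitary spectra. Two-out-of-three then gives the equivalence between unitary spectra and modules.

Finally, let $F$ be $n$-polynomial. By Lemma 1,
$$P_j^WF(V)\cong\operatorname{Nat}(B_j^W(0),F(V\oplus-)),$$
naturally in $V$ and $W$. Any two operators of this form commute. With (2), (F) and (9), this gives $(QF)^{(n)}\simeq Q(F^{(n)})\simeq *$. So the map $H\Theta_F\to F$ from (8) is an equivalence on $n$-th derivatives. Together with (B) and Lemma 6, this shows that $E\mapsto H\Theta E$ is inverse to $F\mapsto F^{(n)}$ on homotopy categories. ∎
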